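\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf On the Dirac spectrum and the Toda chain\\[4pt] in N=1 gluodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We calculate the density of low-lying Dirac eigenvalues in N=1 Yang-Mills
theory on a small circle, above an exponentially small scale $m_*$, for a
massless or light gluino. For a light gluino the resolvent obeys the
equation of the MQCD curve, and on long waves the Dirac operator reduces to
the Lax operator of the periodic Toda chain. This derives at weak coupling,
and in a corrected form, two conjectures of Gorsky.
\end{abstract}
\bigskip

1. The vacuum structure of N=1 Yang-Mills theory is encoded in two algebraic
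curves. One is the spectral curve of the periodic Toda chain \cite{gkmmm},
taken at its most degenerate point. The other is the curve $vw={\rm const}$
of MQCD \cite{mqcd}, where the constant measures the gluino condensate. In
field theory the same condensate is an integral over the eigenvalues of the
Dirac operator \cite{CB,ls}. Gorsky \cite{g} conjectured that these
descriptions are directly related. He proposed that $v$ is the Dirac
eigenvalue, so that $\int w\,dv$ is the Casher-Banks integral, and that
fermions hopping between D0 branes obey the Toda Lax equation. The arguments
were qualitative, and no spectral density was calculated.

The later analytic results on the adjoint spectrum come mostly from chiral
Lagrangians and random matrices \cite{tv}, where a nonzero density at the
origin is an input. The zero mode zone of \cite{dp} has been studied in
instanton and dyon liquid models, numerically or in mean field
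\cite{liquid}. There are also lattice \cite{lat} and holographic \cite{gl}
studies. On a small circle the theory is weakly coupled, and there the
condensate, the Toda superpotential and the particle masses are known
\cite{dhkm,unsal,psu,cp}. These quantities involve the Dirac resolvent only
at the physical gluino mass, so they do not determine the spectrum. We know
of no calculation of the spectrum in this regime.

In this note we carry it out. The density is given by (\ref{peak}) and
(\ref{tail}), with all coefficients fixed by the condensate and the length of
the circle in the confining vacuum. The MQCD equation follows in
(\ref{vw}), and the Toda chain in (\ref{toda})--(\ref{bands}). The reduction
of the gauge theory to a monopole gas in Section 2 is the usual leading order
semiclassical approximation. For this gas the results are proved, with no
use of mean field theory or replicas and no assumption about chiral symmetry
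breaking.

\bigskip
2. We first fix the notation and recall the theory on a small circle. Let $H$
be the Hermitian Dirac operator in the adjoint representation. Its spectrum
is symmetric and consists of Kramers doublets. A gluino of mass $m\ge0$ gives
a gauge field the weight $\det^{1/2}(m+iH)$. Counting each doublet once, we
put
\begin{equation}
\rho(\lambda)=\frac{\av{\Tr\delta(\lambda-H)}}{2V_4},\qquad
w(v)=\int\frac{\rho(\lambda)\,d\lambda}{v+i\lambda}. \label{def}
\end{equation}
The condensate is $\Sigma=V_4^{-1}\partial_m\ln Z=w(m)$. If $\rho$ is constant
on the scale $m$, this is the Casher-Banks relation $\Sigma=\pi\rho(0)$.

Take the group SU(N) with $N$ fixed, $\theta=0$, and periodic gluinos on a
circle of length $L$ with $NL\Lambda\ll1$. We use the following standard facts
\cite{ly,dhkm,unsal,psu}. The holonomy breaks the group to $U(1)^{N-1}$, and
only the Cartan modes constant along the circle are lighter than $1/NL$. The
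path integral is dominated by a dilute gas of $N$ kinds of
monopole-instantons and their antiparticles. Their magnetic charges are
$\alpha_a=e_a-e_{a+1}$, with $a$ taken modulo $N$. In the T-dual picture they
are Euclidean D0 branes stretched between neighbouring colour branes. Each has
action $8\pi^2/g^2N$ at leading order, a core of size $NL$, and one doublet of
zero modes.

In the vacuum selected by $m>0$ an isolated monopole has the weight $m\zeta_a$
per unit three-volume, and
\begin{equation}
\zeta_a=\zeta\,e^{q_{a+1}-q_a}>0,\qquad \Sigma=\frac2L\sum_a\zeta_a .
\label{fug}
\end{equation}
Here $q_a$ is $4\pi L/g^2$ times the shift of the $a$-th eigenvalue of $A_4$
from its centre symmetric position. The $q_a$ are fixed by the potential
generated by monopoles and by bions, which are pairs of size $L/g^2$. They
vanish in the confining phase, but we allow any fixed values. On scales much
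longer than $L/g^2$ the fluctuations of $q_a$ and of the dual photons are
small, and the monopoles interact only through the fermion weight.

Let us find the Dirac operator in this gas for $|\lambda|\ll1/NL$. The zero
modes of a monopole are proportional to $\sigma\cdot B$. Far from the core
$B=\alpha_a\hat x/2r^2$, and the value of the action gives
$\int d^3x\,{\rm tr}B^2=4\pi^2/NL$. With a convenient phase, the normalized
doublet therefore has the tail
\begin{equation}
\varphi(x)\to-i\kappa\,\alpha_a\frac{\sigma\cdot\hat x}{4\pi r^2},
\qquad \kappa^2=NL . \label{zero}
\end{equation}
This is $-\kappa\alpha_a$ times the Green function of $\sigma\cdot p$, a fact
familiar from the calculation of bion amplitudes \cite{unsal,dmuy}.

Let $\psi_\pm$ be the chiral components of an eigenfunction. Outside the cores
only their Cartan parts survive, and these obey the free equation. Near a
monopole $\psi_+$ is $\varphi\xi$ plus a regular wave, with $\xi\in\mathbb C^2$.
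Seen from outside, the core thus adds the source
$\kappa\alpha_a\delta^3(x)\xi$ to the left side of
$\sigma\cdot p\,\psi_+=\lambda\psi_-$. Next multiply the other half of the
Dirac equation by $\varphi^\dagger$ and integrate over a ball large compared
with the core. Since $\varphi$ is a zero mode, the left side reduces to a
surface term. By (\ref{zero}) the result is
$\kappa\,\alpha_a\cdot\psi_-(0)=\lambda\xi$. For an antimonopole the
chiralities are exchanged. These are the eigenvalue equations of
\begin{equation}
H=\begin{pmatrix}H_0&U\\U^\dagger&0\end{pmatrix},\qquad
H_0=\begin{pmatrix}0&\sigma\cdot p\\ \sigma\cdot p&0\end{pmatrix},\qquad
U_j\xi_j=\kappa\,\alpha_{a_j}f(x-x_j)\,\xi_j , \label{H}
\end{equation}
with $f=\delta^3$. The operator $H_0$ acts on Cartan spinors. Each point $j$ of
the configuration $X$ has a position, a kind and a chirality, and carries a
doublet $\xi_j$. The map $U_j$ sends $\xi_j$ to a Cartan spinor of the opposite
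chirality, and $U\xi=\sum_jU_j\xi_j$. With $G_0(v)=(v+iH_0)^{-1}$, the weight
of $X$ in the grand canonical ensemble is
\begin{equation}
{\det}^{1/2}(m+K)\prod_{j\in X}\zeta_{a_j}d^3x_j,\qquad
K=U^\dagger G_0(m)U . \label{weight}
\end{equation}

Two scales will appear,
\begin{equation}
M=\kappa^2\zeta,\qquad m_*=\kappa^2M^2 . \label{scales}
\end{equation}
For $q=0$ they are $M=\Sigma L^2/2$ and $m_*=N\Sigma^2L^5/4$. Their ratio
$m_*/M=\kappa^2M$ is $(NL\Lambda)^3$ up to logarithms and factors depending on
$N$, so it is exponentially small in $1/g^2$.

To study eigenvalues of order $E\lesssim M$ we regularize (\ref{H}) at the
length
\begin{equation}
r_0=\beta\kappa/\sqrt E,\qquad \eta\equiv\kappa^2/r_0\ll1 . \label{cut}
\end{equation}
Namely, $f(x)=r_0^{-3}f_1(x/r_0)$, where $f_1\ge0$ is smooth, radial,
supported in the unit ball and has unit integral. The length $r_0$ is
exponentially larger than a bion. The smoothing changes the norm of a zero
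mode by $O(\eta)$, and distorts only those pairs whose eigenvalues were of
order $E/\beta^2$ or higher. We work on a three-torus of volume $V=V_4/L$ with
antiperiodic fermions, so that $H_0$ is invertible. The limit $V\to\infty$ is
taken first and $\beta\to0$ last. Constants in the estimates may depend on
$N$, $q$, $f_1$ and $\beta$, but not on $V$ or on the coupling.

\bigskip
3. The ensemble (\ref{weight}) can be solved exactly. Kramers symmetry makes
the matrix $i\sigma_2K$ antisymmetric. We write $\pf K$ for its Pfaffian, so
that $(\pf K)^2=\det K$ and $\pf 1=1$. The expansion in minors gives
\begin{equation}
{\det}^{1/2}(m+K)=\sum_{B\subset X}m^{|X|-|B|}\pf K_B , \label{minors}
\end{equation}
where $K_B$ is the restriction of $K$ to $B$.

Every term here is nonnegative. Indeed, $K+K^\dagger\ge0$ and
$K^\dagger=\gamma_5K\gamma_5$, so $\det(y+K_B)$ is real and nonzero for $y>0$.
It is therefore positive. The monic polynomial $\pf(y+K_B)$ is then positive as
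well, and we let $y\to0$. Hence (\ref{minors}) says that $X$ is the union of
two {\it independent} gases. The first, $A=X\setminus B$, is a Poisson gas with
density $m\zeta_a$ for each kind and chirality. The second has the weight
$\pf K_B\prod\zeta_{a_j}$.

The gas $B$ is a Pfaffian point process (see \cite{br} for this notion). Its
partition function is the expansion of a Gaussian Grassmann integral and
equals $\det^{1/2}(1+G_0(m)\sum\int d^3x\,\zeta_aU_xU_x^\dagger)$, where the sum
runs over kinds and chiralities. This holds also when the $\zeta_a$ depend on
position and chirality. Differentiating with respect to them and using Wick's
theorem, we find the $k$-point densities of $B$ and of $X$:
\begin{equation}
n_k^B=\pf(U^\dagger GU)\prod_{j=1}^k\zeta_{a_j},\qquad
n_k=\pf(m+U^\dagger GU)\prod_{j=1}^k\zeta_{a_j}. \label{nk}
\end{equation}
In these formulas $U$ is built from the $k$ given points, and
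\begin{equation}
G=\big(m+iH_0+{\cal M}\hat f(p)^2\big)^{-1},\qquad
{\cal M}=\kappa^2\sum_a\zeta_a\,\alpha_a\alpha_a^T . \label{G}
\end{equation}

Thus ${\cal M}$ is the dynamical gluino mass matrix, with eigenvalues
$4M\sin^2(\pi k/N)$ at $q=0$. This gives a check of $\kappa^2=NL$. The known
superpotential is ${\cal A}\sum_ae^{\alpha_a\cdot\phi}$ with
${\cal A}\propto e^{-8\pi^2/g^2N}$, and the kinetic term is
$g^2|\nabla\phi|^2/16\pi^2L$ \cite{dhkm,psu}. They give the same spectrum with
$M=16\pi^2L{\cal A}/g^2$. A gluino mass is the superspace shift
$g^{-2}\to g^{-2}(1-2m\vartheta^2)$, which gives $\zeta=16\pi^2{\cal A}/g^2N$.
So $M=NL\zeta$, in agreement with (\ref{scales}).

We shall need (\ref{nk}) in terms of the hopping matrix
$T=-U^\dagger H_0^{-1}U$. It connects only points of opposite chirality. In
infinite volume its $2\times2$ block is a unitary matrix times a number
$\tau_{ab}(r)\le C\kappa^2/r_0^2$, and by Newton's theorem
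\begin{equation}
\tau_{ab}(r)=\frac{\kappa^2|\alpha_a\cdot\alpha_b|}{4\pi r^2}
\qquad (r\ge2r_0). \label{tau}
\end{equation}
For $m\lesssim M$ the resolvent identity bounds $G-(iH_0)^{-1}$ by $CM/p^2$.
Since $\kappa^2\int d^3p\,\hat f^2/p^2=O(\eta)$, we have uniformly in the
positions
\begin{equation}
U_j^\dagger GU_k=iT_{jk}+O(\eta M). \label{entries}
\end{equation}
In particular, the density of $B$ is $O(\zeta\eta M)$.

\bigskip
4. We now turn to the spectral density. {\it Let $0\le m\lesssim E\lesssim M$ and
$\epsilon=(m_*/E)^{1/2}\to0$, and let $0<\lambda_1<\lambda_2$ be fixed multiples
of $E$. Then
\begin{equation}
\int_{-\lambda_1}^{\lambda_1}\rho(\lambda)\,d\lambda
=\Sigma\,\big(m+O(\epsilon E)\big). \label{peak}
\end{equation}
The integral of $\rho$ over $(\lambda_1,\lambda_2)$ is that of
\begin{equation}
\rho(\lambda)=\frac{\kappa^3}{4\sqrt\pi\,L}\,
\frac{m^2+\lambda^2}{\lambda^{5/2}}
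\sum_{a,b}\zeta_a\zeta_b\,|\alpha_a\cdot\alpha_b|^{3/2}, \label{tail}
\end{equation}
with a relative error that vanishes as $\epsilon\to0$ and then $\beta\to0$.}

To prove this, note that $\eta M=\epsilon E/\beta$ and $\tau_{ab}=O(E)$. Hence
(\ref{nk}) and (\ref{entries}) give
\begin{equation}
n_1=\zeta_a\big(m+O(\epsilon E)\big),\qquad
n_2^{+-}=\zeta_a\zeta_b\big(m^2+\tau_{ab}^2+O(\epsilon E^2)\big), \label{n12}
\end{equation}
where $n_2^{+-}$ refers to opposite chiralities. They also give
$n_k\le C(\zeta E)^k$ for $k\le3$ and any chiralities. The number of states
predicted by (\ref{tail}) is of order $\zeta^2\kappa^3E^{1/2}V=M^3V/\epsilon$.
We may therefore neglect any set of states whose mean number is $O(M^3V)$.

We use two elementary facts. A perturbation of rank $r$ changes the number of
eigenvalues in an interval by at most $r$. For any $\gamma>0$, a Hermitian
matrix $Y$ is the sum of a matrix of norm at most $\gamma$ and a matrix of rank
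at most $\Tr Y^2/\gamma^2$. Below $\gamma$ is a small fixed multiple of $E$.

First we remove the Cartan modes. Let $\Pi$ project on $|p|>2\lambda_2$.
Replacing $U$ by $\Pi U$ is a perturbation of rank $O(E^3V)$, and it decouples
$O(E^3V)$ free modes. Both numbers are negligible. A number $\lambda$ with
$|\lambda|\le\lambda_2$ is an eigenvalue of the remaining operator exactly when
the finite matrix
\begin{equation}
F(\lambda)=-\lambda-U^\dagger\Pi(H_0-\lambda)^{-1}U
\end{equation}
has a kernel, and the multiplicities agree. Since $F'(\lambda)\le-1$, the
number of eigenvalues in $(\lambda,\lambda']$ is $\nu(\lambda)-\nu(\lambda')$,
where $\nu(\lambda)$ counts the positive eigenvalues of $F(\lambda)$.

Next we compare $F$ with $T$. Up to a matrix of rank $O(E^3V)$,
\begin{equation}
F(\lambda)=T-\lambda-\lambda Y,\qquad
Y=U^\dagger\frac{\Pi}{H_0(H_0-\lambda)}U .
\end{equation}
We have $0\le Y\le2S$ with $S=U^\dagger\Pi p^{-2}U$, so $\Tr Y^2\le4\Tr S^2$.
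The diagonal blocks of $S$ are $O(\eta)$. For the others we use the bound on
$n_2$ and Parseval's identity. This gives
\begin{equation}
\frac{\av{\Tr S^2}}{V}\le C\zeta E\eta^2
+C(\zeta E)^2\kappa^4\int_{|p|>2\lambda_2}\frac{d^3p}{p^4}
=O(ME^2+M^2E).
\end{equation}
Thus $\lambda Y$ has norm at most $\gamma$ apart from a piece of negligible rank.
It remains to count the eigenvalues of $T$.

Call two points neighbours if they are closer than $R\kappa/\sqrt E$, where $R$
is large and fixed. Write $T=T^<+T^>$, with $T^<$ containing the blocks between
neighbours. By (\ref{tau}),
\begin{equation}
\frac{\av{\Tr (T^>)^2}}{V}\le
C(\zeta E)^2\int_{r>R\kappa/\sqrt E}\frac{\kappa^4d^3r}{r^4}
\le\frac{CE^2}{R}\,\frac{M^3}{\epsilon}. \label{far}
\end{equation}
The infinite volume kernel may be used here, because the kernel on the torus
converges to it locally, and its square integral converges by Parseval's
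identity. By the bound on $n_3$, connected triples of neighbours have density
at most $C(\zeta E)^3(R\kappa/\sqrt E)^6=CR^6M^3$. Deleting all clusters of
three or more points therefore changes $T^<$ by a negligible rank, and removes
a negligible number of pairs. What is left is a direct sum of zero blocks and
of monopole-antimonopole pairs. Each such pair has one doublet at $\tau_{ab}$
and one at $-\tau_{ab}$.

Consequently the number of doublets of $H$ in $(\lambda_1,\lambda_2)$ lies
between the numbers of pairs with $\tau_{ab}$ in this interval narrowed and
widened by $2\gamma$ at each end. The mean error, relative to $M^3V/\epsilon$,
is $O(\epsilon)+O(E^2/R\gamma^2)$. The mean number of pairs is the integral of
$n_2^{+-}$. In the region $r<2r_0$ the pairs that count have
$\tau_{ab}\le\lambda_2+2\gamma$, so as $\epsilon\to0$ their relative
contribution is at most $C\beta^3$, with $C$ independent of $\beta$. Let
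$\epsilon\to0$, $R\to\infty$, $\gamma/E\to0$ and $\beta\to0$, in this order. We
obtain
\begin{equation}
L\rho(\lambda)=\sum_{a,b}\zeta_a\zeta_b\,(m^2+\lambda^2)\int d^3r\;
\delta\Big(\lambda-\frac{\kappa^2|\alpha_a\cdot\alpha_b|}{4\pi r^2}\Big),
\end{equation}
which is (\ref{tail}).

The same estimates at fixed $R$ show that on average all but
$O(M^3V/\epsilon)$ of the $2|X|$ eigenvalues of $T$ lie in
$(-\lambda_1/2,\lambda_1/2)$. Therefore
$\av{\nu(-\lambda_1)-\nu(\lambda_1)}=2\av{|X|}+O(M^3V/\epsilon)$. Since
$M^3/\epsilon=\zeta\epsilon E$, the formula for $n_1$ gives (\ref{peak}). This
completes the proof.

In the confining vacuum the result reads
\begin{equation}
\rho(\lambda)=m\Sigma\,\delta(\lambda)+\frac{c_N\Sigma}{8\sqrt\pi}
\sqrt{\frac{m_*}{|\lambda|}}\Big(1+\frac{m^2}{\lambda^2}\Big),\qquad
m_*=\frac{N\Sigma^2L^5}{4}, \label{rho}
\end{equation}
with $c_2=4\sqrt2$ and $c_N=2+2\sqrt2$ for $N\ge3$. The delta function stands
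for a peak much narrower than $E$, and the second term applies at
$|\lambda|\sim E$. The division into a peak of free objects and a tail of
molecules has a precedent in instanton models of hot QCD \cite{hot}.

Let us compare this with the first conjecture of \cite{g}. Take
$m_*\ll m\lesssim M$ and $E=m$, and restrict the integral (\ref{def}) to
$|\lambda|$ below any fixed multiple of $m$. The peak has weight $m\Sigma$, and
the rest is smaller by a factor $\epsilon$. So for $v$ of order $m$ and away
from the imaginary axis, at leading order,
\begin{equation}
v\,w(v)=m\Sigma,\qquad \frac1{2\pi i}\oint w\,dv=m\Sigma , \label{vw}
\end{equation}
where the contour encloses the retained spectrum. This is the equation of the
MQCD curve, with $v$ the complexified Dirac eigenvalue and $w$ the resolvent.
At $v=m$ these modes give the whole condensate. The mechanism, however, differs
from that of Casher and Banks. A constant density would give $w$ a cut, whereas
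here the condensate comes from a pole. The density at $\lambda\sim m$ is smaller
than $\Sigma/\pi$ by a factor of order $(m_*/m)^{1/2}$.

In the supersymmetric theory, $m=0$, formula (\ref{rho}) gives
$\rho\propto|\lambda|^{-1/2}$ throughout $m_*\ll|\lambda|\lesssim M$. The density
approaches the order of $\Sigma$ only as $\lambda$ comes down to $m_*$. A
Casher-Banks plateau is therefore confined to $|\lambda|\lesssim m_*$,
exponentially far below the mass gap.

\bigskip
5. The Toda chain appears when we ask which eigenmodes make up a gluino wave of
given momentum. Let $0<m\lesssim M$, and put $E=\mu\equiv\sqrt{mM}$ and
$J=m{\cal M}$. {\it Let $\psi_0$ be a normalized Cartan plane wave with momentum
$O(\mu)$, and let $v/\mu$ lie in a fixed compact subset of the half plane
${\rm Re}\,v>0$. Then
\begin{equation}
\Big\langle\big\|P(v+iH)^{-1}\psi_0-(v+iH_0+J/v)^{-1}\psi_0\big\|^2\Big\rangle
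\le\frac{C}{\mu^2}\,(\kappa^2M)^{1/2}\Big(\frac Mm\Big)^{3/4}, \label{toda}
\end{equation}
where $P$ projects on the Cartan spinors.} The relative error tends to zero for
$m\gg M(\kappa^2M)^{2/3}$. This includes an exponentially wide range of the
confining phase, which extends up to $m\sim g^2M$ \cite{psu}. Since the bound is
in mean square, it describes typical configurations as well as the average.

We prove (\ref{toda}) by constructing an approximate solution, in the spirit of
the homogenization of point scatterers \cite{fht}. Let $dn$ be the density of
the Poisson gas $A$, summed over kinds and chiralities. Then
$\int dn\,U_xU_x^\dagger=J\hat f^2\equiv J_f$, so every Cartan spinor $\psi$
satisfies
\begin{equation}
\int dn\,|U_x^\dagger\psi|^2\le C\mu^2\|\psi\|^2 . \label{b1}
\end{equation}
For our $v$ the operator $G_0=G_0(v)$ is bounded by $C/|p|$, and its part that
preserves chirality is $v/(v^2+p^2)$. Hence
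\begin{equation}
\|G_0U_x\|^2\le C\eta,\qquad \|U_x^\dagger G_0U_x\|\le C\eta\mu . \label{b2}
\end{equation}
Define
\begin{equation}
\phi=(v+iH_0+J_f/v)^{-1}\psi_0,\qquad
\chi=-\frac1vG_0\Big(\sum_{j\in A}U_jU_j^\dagger-J_f\Big)\phi ,
\end{equation}
and note that $\|\phi\|\le1/{\rm Re}\,v$. Let $\Psi$ have the Cartan component
$\phi+\chi$, the components $\xi_j=-iU_j^\dagger\phi/v$ on $A$, and $\xi_j=0$ on
$B$. Substitution in (\ref{H}) gives $(v+iH)\Psi=\psi_0+\Delta$, where $\Delta$
has no Cartan component and
\begin{equation}
\Delta_j=iU_j^\dagger\chi\quad(j\in A),\qquad
\Delta_j=iU_j^\dagger(\phi+\chi)\quad(j\in B).
\end{equation}

The spinor $\chi$ is a Poisson sum with its mean subtracted. By (\ref{b1}) and
(\ref{b2}) its variance is
\begin{equation}
\av{\|\chi\|^2}=\frac1{|v|^2}\int dn\,\|G_0U_xU_x^\dagger\phi\|^2
\le C\eta\|\phi\|^2 .
\end{equation}
By Mecke's formula, the mean of a sum over the points of a Poisson gas is the
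integral over one extra point added to the gas. Adding the point $x$ changes
$\chi$ by $-G_0U_xU_x^\dagger\phi/v$. Therefore
\begin{equation}
\Big\langle\sum_{j\in A}|\Delta_j|^2\Big\rangle
=\int dn\,\Big\langle\big|U_x^\dagger\chi
-v^{-1}U_x^\dagger G_0U_x\,U_x^\dagger\phi\big|^2\Big\rangle
\le C\mu^2(\eta+\eta^2)\|\phi\|^2 .
\end{equation}
The gas $B$ is independent of $\chi$, and its density is $O(\eta M/m)$ times that
of $A$. So (\ref{b1}) gives
\begin{equation}
\Big\langle\sum_{j\in B}|\Delta_j|^2\Big\rangle
\le C\mu^2\,\frac{\eta M}{m}\,\|\phi\|^2 .
\end{equation}

Since $H$ is Hermitian, $(v+iH)^{-1}\psi_0$ differs from $\Psi$ by at most
$\|\Delta\|/{\rm Re}\,v$. Its Cartan component thus differs from $\phi$ by
$O(\mu^{-2}\eta M/m)$ in mean square. By (\ref{cut}),
$\eta M/m=\beta^{-1}(\kappa^2M)^{1/2}(M/m)^{3/4}$. Finally, replacing $J_f$ by
$J$ changes $\phi$ by the relative amount $O(\mu^2r_0^2)=O(\kappa^2\mu)$, which
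is within this error. This proves (\ref{toda}).

To identify the limit, put $\mu_a^2=m\kappa^2\zeta_a=\mu^2e^{q_{a+1}-q_a}$. The
operator $(v+iH_0+J/v)^{-1}$ is the $\psi\psi$ block of the resolvent of the
system
\begin{equation}
H_0\psi_a+\mu_a\Phi_a-\mu_{a-1}\Phi_{a-1}=\lambda\psi_a,\qquad
\mu_a(\psi_a-\psi_{a+1})=\lambda\Phi_a . \label{chain}
\end{equation}
Here $\psi_a$ lives on the $a$-th colour brane, and $\Phi_a$ is the collective
zero mode of the D0 branes between the branes $a$ and $a+1$. At $p=0$ this is a
closed chain of $2N$ sites with no diagonal terms, that is, a Lax operator of
the Kac-van Moerbeke lattice. Eliminating $\Phi_a$ gives
\begin{equation}
-\mu_{a-1}^2\psi_{a-1}+(\mu_{a-1}^2+\mu_a^2)\psi_a-\mu_a^2\psi_{a+1}=u\,\psi_a,
\qquad u=\lambda(\lambda\mp|p|). \label{lax}
\end{equation}

This is the Toda Lax equation, with the exponential hopping amplitudes proposed
in \cite{g}. The derivation changes that proposal in three ways. The Toda
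coordinates are the eigenvalues of the holonomy. The diagonal entries are fixed
by the coordinates. The Toda eigenvalue is the quadratic expression $u$, and
not $\lambda$ itself.

With the condition $\psi_{a+N}=t\psi_a$, equation (\ref{lax}) defines the curve
$t^2-P_N(u)t+1=0$, and the gauge theory selects its points with $t=1$. In the
confining vacuum all $\mu_a$ are equal, and
$P_N(u)=2\cos\big(N\arccos(1-u/2\mu^2)\big)$. This is the Chebyshev curve of the
N=1 point, so its degeneration is here a consequence of centre symmetry. The
Dirac eigenvalues carried by a plane wave are then the roots of
\begin{equation}
\lambda(\lambda\mp|p|)=u_k=2m\Sigma L^2\sin^2\frac{\pi k}{N},
\qquad k=1,\dots,N-1 . \label{bands}
\end{equation}

More precisely, convergence of resolvents implies weak convergence of spectral
measures. For a wave with $H_0=\pm|p|$ and $J=u_k$, the spectral measure in the
variable $\lambda/\mu$ concentrates on the two roots of (\ref{bands}), with
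weights $\lambda^2/(\lambda^2+u_k)$. These bands contain only $O(\mu^3V)$ states
with $p=O(\mu)$, which is why they do not show in (\ref{tail}). At $v=m$ the
limiting propagator is $(m+iH_0+{\cal M})^{-1}$. This agrees with (\ref{G}) and
with the known gluino spectrum \cite{cp}.

\bigskip
6. The chain (\ref{chain}) also gives a concrete form to the analogy with the
Peierls model drawn in \cite{g}. The holonomy plays the part of the lattice
displacement. The confining vacuum is the uniform chain, and a vacuum with
broken centre symmetry is a modulated one. The proofs of (\ref{peak}),
(\ref{tail}) and (\ref{toda}) use no special property of the vectors $\alpha_a$.
They apply to the monopole gas of any simple group \cite{dhkm}, with $\alpha_a$
the affine simple co-roots, $\zeta_a$ the corresponding fugacities, and $N$ in
(\ref{zero}) replaced by the dual Coxeter number.

To summarize, at weak coupling we have found the Dirac spectral density of N=1
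gluodynamics, and have derived from the four-dimensional Dirac operator both the
equation $vw={\rm const}$ and the Toda Lax equation. We have not found the shape
of the central peak or the density at $|\lambda|\lesssim m_*$, where clusters of
all sizes contribute. In particular we neither prove nor disprove
$\Sigma=\pi\rho(0)$ in the strict chiral limit, and we make no claim about large
circles. Formulas (\ref{rho}) and (\ref{bands}) have no free parameters once
$\Sigma$ is known, so they can be tested in lattice calculations with periodic
gluinos.

\end{document}
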